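\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mesh}{\operatorname{mesh}}
\newcommand{\sep}{\operatorname{sep}}

\title[Counting algebraic points without the integers]{Counting algebraic points in expansions of the real field that do not define the integers}
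\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eleftheriou proved a Pila-Wilkie theorem for dense pairs and for expansions of o-minimal structures by a dense independent set: a definable set has few algebraic points outside the infinite connected semialgebraic sets in which it is dense. We prove that this statement holds in an arbitrary expansion of the real field if and only if that expansion does not define $\Z$. We also show that the Pila-Wilkie theorem holds in its original form if and only if every definable subset of $\R$ has interior or is nowhere dense. The bounds are uniform in definable families.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Pila and Wilkie \cite{pw}, and its extension to algebraic points by Pila \cite{pila}, a set definable in an o-minimal expansion of the real field has ``few'' algebraic points, apart from those lying on its semialgebraic pieces. Many structures that are not o-minimal still have a tame geometry, and one may ask which of them admit such a counting theorem. In this paper we determine all of them.

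The \emph{algebraic part} $X^{alg}$ of a set $X\sub\R^n$ is the union of its infinite connected semialgebraic subsets. If a structure defines a dense and codense subset of $\R$, then removing algebraic parts is not enough for a counting theorem. For this reason, Eleftheriou \cite{el} introduced the following larger set, and showed that it equals $X^{alg}$ in the o-minimal case.

\begin{defn}[\cite{el}]
The \emph{algebraic trace part} $X^{alg}_t$ of $X\sub \R^n$ is the union of the sets $X\cap S$, where $S$ ranges over the infinite connected semialgebraic sets with $S\sub cl(X\cap S)$.
\end{defn}

Throughout, $\cR$ is an expansion of the real field $\overline\R=\la\R,<,+,\cdot\ra$, not assumed to be o-minimal, and `definable' means `definable in $\cR$ with parameters'. Let $H$ be the absolute multiplicative height \cite{bg}. For $k\in\Z^{>0}$ and $T>1$, we write $X(k,T)$ for the set of points of $X$ all of whose coordinates are algebraic of degree at most $k$ and height at most $T$, and $N_k(X,T)$ for its cardinality. As in \cite{el}, $X$ has \emph{few algebraic points} if $N_k(X,T)=O_{X,k,\epsilon}(T^\epsilon)$ for all $k$ and all $\epsilon>0$, and \emph{many} otherwise.

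The main theorem of \cite{el} says that $X\sm X^{alg}_t$ has few algebraic points if $X$ is definable in the expansion of an o-minimal structure by a dense elementary substructure or by a dense independent set. We replace these hypotheses by the weakest possible one.

\begin{theorem}\label{main}
For every expansion $\cR$ of the real field, the following are equivalent.
\begin{enumerate}
\item $\Z$ is not definable.
\item For every definable $X\sub\R^n$, the set $X\sm X^{alg}_t$ has few algebraic points.
\item For every closed definable $X\sub \R^n$, the set $X\sm X^{alg}$ has few algebraic points.
\end{enumerate}
\end{theorem}

The bound $T^\epsilon$ cannot be improved, even for compact analytic curves (see \cite{pw}). We also characterize the structures in which the original counting theorem holds for all definable sets. Call $\cR$ \emph{noiseless} if every definable subset of $\R$ has interior or is nowhere dense. This condition was studied by Miller \cite{miller}; for the name, see \cite{fh}.

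\begin{theorem}\label{main2}
The structure $\cR$ is noiseless if and only if $X\sm X^{alg}$ has few algebraic points for every definable $X\sub\R^n$.
\end{theorem}

Both theorems come from a stronger, uniform statement. Call $S\sub\R^n$ \emph{adapted to $X$} if each of $X$ and $\R^n\sm X$ is either disjoint from $S$ or dense in $S$. The complexity of a semialgebraic set is defined in Section \ref{sec-sa}.

\begin{theorem}\label{main3}
Suppose that $\Z$ is not definable. Let $\{X_s\}$ be a definable family of subsets of $\R^n$, $k\in\Z^{>0}$ and $\epsilon>0$. There are $\kappa$ and $C$ such that, for every $s$ and $T>1$, the set $\R^n(k,T)$ is covered by at most $CT^\epsilon$ connected semialgebraic sets, each of which is defined over $\Q$, has complexity at most $\kappa$, and is adapted to $X_s$.
\end{theorem}

Let us place these results among the known tame structures. Theorem \ref{main} applies to every structure with o-minimal open core \cite{dms1}, and so to the two settings of \cite{el} (see \cite{vdd-dense, dms2}). Theorem \ref{main2} applies to all d-minimal structures \cite{miller,fh}, such as $\la\overline\R,2^\Z\ra$ and the expansion of $\overline\R$ by a logarithmic spiral, and to the noiseless expansions by Cantor sets from \cite{fkms}. Comte and Miller \cite{cm} obtained polylogarithmic bounds for certain oscillating curves, including the spirals. In the last section of their paper, they ask whether the Pila-Wilkie bound for all definable sets follows from a tameness condition weaker than o-minimality. Theorem \ref{main2} gives the exact condition. We know of no earlier counting theorem that covers either all d-minimal structures or all structures with o-minimal open core.

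The proofs in \cite{el} reduce to Pila's theorem in an o-minimal reduct. In our setting there may be no useful reduct of this kind, and definable sets need not admit cell decompositions or finite parametrizations. Instead, we prove that a nowhere dense definable set can be covered by few semialgebraic sets of very small volume (Theorem \ref{thin}). Parametrization is then needed only for semialgebraic sets (Section \ref{sec-sa}). The starting point is a criterion for defining $\Z$: it suffices to define a family of finite sets that become arbitrarily dense in an interval (Theorem \ref{defZ}). This criterion yields metric bounds like those of Fornasiero, Hieronymi and Miller \cite{fhm,hm}, which concern projections of closed definable sets, but now uniformly in \emph{arbitrary} definable families. That generality matters, since the counting argument takes closures fiber by fiber. Further sources of ideas are indicated where they are used.

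\vskip.2cm
\noindent\textbf{Notation.} We write $I=[0,1]$, and $\cA$ for the field of real algebraic numbers. The closure and boundary of $X$ are $cl(X)$ and $\partial X$, and $X$ is \emph{dense in $S$} if $S\sub cl(X\cap S)$. For $X\sub\R^m\times\R^n$ and $u\in\R^m$, $X_u$ is the fiber over $u$. A family $\{X_s\}$ is definable if its index set and $\bigcup_s\{s\}\times X_s$ are. We use the sup norm, and cubes are closed and parallel to the axes. Volume means Lebesgue measure, and the one-point space $I^0$ has volume $1$. Implied constants, and bounds on complexity, may depend on the families and exponents under discussion, but never on the member of the family, the height $T$ or the scale $\rho$.

\section{Semialgebraic sets of small volume}\label{sec-sa}

This section does not involve $\cR$. We fix a notion of complexity, and show that the algebraic points of a semialgebraic set of small volume lie on few hypersurfaces.

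\begin{defn}
A subset of $\R^n$ has \emph{complexity at most $\kappa$} if it is a boolean combination of at most $\kappa$ sets $\{P>0\}$, where $P\in\cA[x_1,\dots,x_n]$ has degree at most $\kappa$. The complexity of a function is that of its graph.
\end{defn}

Such sets are definable in $\overline\R$ over $\Q$, and for fixed $n$ and $\kappa$ they all belong to one semialgebraic family. We freely use the following consequences of quantifier elimination and cell decomposition \cite{vdd-book}. A set defined by a fixed formula, from sets of bounded complexity and parameters in $\cA$, has bounded complexity. A set of bounded complexity is a union of boundedly many cells of bounded complexity, and likewise with connected components in place of cells. The cells can be chosen so that a given function of bounded complexity is continuous on each. Finally, if $W\sub\R^{m+1}$ has bounded complexity, then there are boundedly many functions $\R^m\to\R$ of bounded complexity whose values at each $x$ include all points of $\partial(W_x)$. We call them \emph{boundary functions} of $W$.

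The next lemma is well known, with better exponents \cite{cegs}.

\begin{lemma}\label{arr}
Given $M\ge1$ subsets of $\R^n$ of bounded complexity, $\R^n$ is a union of $O(M^{2^n-1})$ cells of bounded complexity, each contained in or disjoint from each given set.
\end{lemma}
\begin{proof}
By induction on $n$, the case $n=0$ being trivial. Let $g_i$ list the zero function and boundary functions of all the given sets. Apply the inductive hypothesis to the following $O(M^2)$ subsets of $\R^{n-1}$: the cells of a decomposition making $g_i$ continuous, for each $i$; the sets $\{g_i<g_j\}$; and, for each $i$ and each given $W$, the three sets of those $x$ for which $W_x$ contains $g_i(x)$, all points just above $g_i(x)$, or all points just below $g_i(x)$, respectively. Over each of the resulting $O(M^{2^n-2})$ cells, the $g_i$ are continuous and consistently ordered. Their graphs and the bands they cut out are as required.
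\end{proof}

We need two classical facts. The first is the Yomdin-Gromov lemma \cite{yomdin,gromov}; see \cite[Theorem 1.3]{bd}. The second is Liouville's inequality, which follows from the basic properties of heights in \cite[Section 1.5]{bg}.

\begin{fact}\label{yg}
For all $n,r,\kappa\ge 1$ there is $M$ such that every $Z\sub I^n$ with empty interior and complexity at most $\kappa$ is the union of the images of at most $M$ maps $\varphi:(0,1)^{n-1}\to\R^n$ of class $C^r$, whose partial derivatives of order at most $r$ are bounded by $1$.
\end{fact}

\begin{fact}\label{liou}
Let $P\in\Z[x_1,\dots,x_n]$ have degree at most $d$, and let the absolute values of its coefficients have sum at most $L$. If $\alpha\in\R^n(k,T)$ and $P(\alpha)\neq0$, then $|P(\alpha)|\ge(LT^{nd})^{-k^n}$.
\end{fact}

The following proposition is proved with an auxiliary polynomial, as in Wilkie \cite{wilkie} and in Habegger's work on approximations \cite{hab}. What we need from it is that $\lambda$ does not depend on $\kappa$.

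\begin{prop}\label{hyp}
Let $n,k\ge1$ and $\epsilon>0$. There are $d$, $\lambda>0$ and $c\in(0,1)$ such that for every $\kappa$ there is $C$ with the following property. If $W\sub I^n$ has complexity at most $\kappa$ and volume at most $cT^{-\lambda}$, then $W(k,T)$ is covered by the zero sets of at most $CT^\epsilon$ nonzero integer polynomials of degree at most $d$.
\end{prop}
\begin{proof}
Put $m=n-1$ and $K=k^n$. For $r\ge1$, let $d$ be least with $D:=\binom{d+n}{n}\ge(K+2)r^m$. Then $d=O(r^{m/n})=o(r)$, so we can fix $r$ with $mndK(K+2)/r\le\epsilon$. Below, $c_0,c_1,c$ depend only on $n,k,\epsilon$. Let $Q$ be a positive integer, to be chosen, and $\delta=Q^{-K-2}$.

Suppose that $W$ has volume at most $\delta^n$. Then every point of $W$ is within $\delta$ of $\partial W$. Apply Fact \ref{yg} to $\partial W$, and divide $(0,1)^m$ into $O(\delta^{-m/r})$ cubical pieces of side at most $\delta^{1/r}$. Fix one map $\varphi$, one piece $B$, and $v\in B$.

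There are $(Q+1)^D>Q^{(K+2)r^m}$ polynomials $P$ of degree at most $d$ with coefficients in $\{0,\dots,Q\}$. For each, the Taylor coefficients of $P\circ\varphi$ at $v$ of order less than $r$ lie in $[-c_0Q,c_0Q]$, and there are at most $r^m$ of them. Divide this interval into $Q^{K+2}$ equal parts. By the pigeonhole principle, the difference $P\ne0$ of two of our polynomials has all these Taylor coefficients bounded by $2c_0Q\delta$. The coefficients of $P$ are bounded by $Q$. Taylor's formula and the mean value theorem now give
$$|P(\alpha)|\le c_1Q\delta=c_1Q^{-K-1}$$
for every $\alpha\in I^n$ within $\delta$ of $\varphi(B)$. Choose $Q=\lfloor c_1D^KT^{ndK}\rfloor+1$. Then $c_1Q^{-K-1}<(DQT^{nd})^{-K}$, so by Fact \ref{liou}, $P$ vanishes at every such $\alpha$ in $\R^n(k,T)$.

We have used $O(Q^{(K+2)m/r})=O(T^\epsilon)$ polynomials. Moreover, $\delta^n\ge cT^{-\lambda}$ for $\lambda=n^2dK(K+2)$ and a suitable $c$.
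\end{proof}

\section{Families of finite sets}\label{sec-fin}

In this section, we prove our criterion for defining $\Z$, and derive uniform metric bounds when $\Z$ is not definable.

\subsection{Defining the integers}

A \emph{subdivision} is a finite set $F$ with $\{0,1\}\sub F\sub I$. Its \emph{gaps} are the components of $I\sm F$, and $\mesh F$ and $\sep F$ are the largest and the smallest length of a gap. The function $\phi_F:I\to I$ is $0$ on $F$, and is given by $\phi_F(x)=(x-a)/(b-a)$ on each gap $(a,b)$.

\begin{theorem}\label{defZ}
If some definable family $\cF$ of subdivisions has members of arbitrarily small mesh, then $\Z$ is definable.
\end{theorem}

Hieronymi \cite{hier} showed that $\Z$ is definable once a closed discrete set has a somewhere dense image under a definable function. His coding by best approximations is the model for Lemma \ref{code} below. That method needs points that appear gradually, and we have no way of selecting a sequence of members of $\cF$. We therefore order a single finite set, using pairwise independent random labels.

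Fix $\cF$ as in the theorem. For $D,F\in\cF$, $\omega\in(0,1/2)^4$ and $x\in D$, set
$$p_x=\phi_F(\omega_1+\omega_2x),\qquad q_x=\phi_F(\omega_3+\omega_4x).$$
For $t\in I$, let
$$A(t)=\{0,1\}\cup\{p_x: x\in D,\ q_x\le t\}.$$
These subdivisions increase with $t$, and are definable uniformly in $t,\omega$ and the indices of $D$ and $F$.

\begin{lemma}\label{chain}
For every $n\ge1$ and $\eta\in(0,1)$, there are $D,F,\omega$ and $0<t_1<\dots<t_n\le1$ such that $\mesh A(t_{i+1})\le\eta\sep A(t_i)$ for all $i<n$.
\end{lemma}
\begin{proof}
Let $\gamma=1/(4n)$ and $l_1=1$, and define recursively
$$m_i=l_i^2/\gamma,\qquad\sigma_i=\gamma/(4m_i^2),\qquad l_{i+1}=\lceil2/(\eta\sigma_i)\rceil.$$
Fix $D\in\cF$ with $N:=\#D\ge m_n$, and put $t_i=m_i/N$. Choose $\omega$ uniformly at random. All limits below are taken as $\mesh F\to0$, with $D$ fixed.

For distinct $x,x'\in D$, the point $(\omega_1+\omega_2x,\omega_1+\omega_2x')$ is uniformly distributed on a nondegenerate parallelogram in $I^2$. For intervals $J,J'\sub I$, the set $\phi_F^{-1}(J)\times\phi_F^{-1}(J')$ occupies exactly the proportion $|J||J'|$ of each product of two gaps. The products that meet the boundary of the parallelogram have total area tending to $0$. Hence $(p_x,p_{x'})$ converges in distribution to the uniform law on $I^2$. Since $(q_x,q_{x'})$ is an independent copy, $(p_x,p_{x'},q_x,q_{x'})$ converges to the uniform law on $I^4$.

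Divide $I$ into $l_i$ equal intervals. For each such interval $J$, the number of $x\in D$ with $p_x\in J$ and $q_x\le t_i$ has limiting mean $m_i/l_i$ and limiting variance at most $m_i/l_i$. By Chebyshev's inequality, it vanishes with probability at most $l_i/m_i+o(1)$. Thus
$$\Pr\big(\mesh A(t_i)>2/l_i\big)\le l_i^2/m_i+o(1)=\gamma+o(1).$$
If $\sep A(t_i)<\sigma_i$, then either there are $x\ne x'$ with $q_x,q_{x'}\le t_i$ and $|p_x-p_{x'}|<\sigma_i$, or there is $x$ with $q_x\le t_i$ and $p_x$ within $\sigma_i$ of $\{0,1\}$. So
$$\Pr\big(\sep A(t_i)<\sigma_i\big)\le2\sigma_im_i^2+2\sigma_im_i+o(1)\le\gamma+o(1).$$
As $2n\gamma<1$, for some $F$ and $\omega$ none of these $2n$ events occurs. Then $\mesh A(t_{i+1})\le2/l_{i+1}\le\eta\sigma_i\le\eta\sep A(t_i)$.
\end{proof}

\begin{lemma}\label{code}
There is a definable family $\cG$ of finite subsets of $I$ such that, for all $n\geq 1$ and all nonempty open intervals $J_1,\dots,J_n\sub I$, some member of $\cG$ has the form $\{z_1,\dots,z_n\}$ with $z_j\in J_j$.
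\end{lemma}
\begin{proof}
Given $D,F,\omega$, write $A=A(1)$, and for $a\in A$ let $\tau(a)$ be the least $t$ with $a\in A(t)$. For $b,c\in I$, put
\begin{align*}
R(b)&=\{a\in A\cap(0,b]:\tau(a)<\tau(a')\text{ for all }a'\in A\cap(a,b]\},\\
G(b,c)&=\{\phi_{A(\tau(a))}(c):a\in R(b)\}.
\end{align*}
Let $\cG$ consist of all the sets $G(b,c)$, as $D,F,\omega,b,c$ vary.

Given the $J_j$, take $\eta>0$ with $3\eta\le|J_j|$ for all $j$. Apply Lemma \ref{chain} to $2n$ and $\eta$, and write $B_i=A(t_i)$. Every gap of $B_i$ meets $B_{i+1}$. Starting with $a_0=0$, we define $a_1<\dots<a_n<1$ with $a_j\in B_{2j}$ as follows. Let $\Gamma_j$ be the gap of $B_{2j-1}$ with left endpoint $a_{j-1}$, and let $a_j$ minimize $\tau$ on $A\cap\Gamma_j$. Then
$$t_{2j-1}<\tau(a_j)\le t_{2j}\quad\text{and}\quad\Gamma_1\supseteq\Gamma_2\supseteq\dots\supseteq\Gamma_n.$$

We claim that $R(a_n)=\{a_1,\dots,a_n\}$. Clearly $a_n\in R(a_n)$. For $j<n$, we have $(a_j,a_n]\sub\Gamma_{j+1}$, where all values of $\tau$ exceed $t_{2j+1}$, so $a_j\in R(a_n)$. A point $a\in A\cap(a_{j-1},a_j)$ lies in $\Gamma_j$, so $\tau(a)\ge\tau(a_j)$ and $a\notin R(a_n)$. This proves the claim.

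Let $P_j=A(\tau(a_j))$. Since $B_{2j-1}\sub P_j\sub B_{2j}$, we have $\mesh P_{j+1}\le\eta\sep P_j$. In any gap of $P_j$, the points where $\phi_{P_j}\in J_j$ form an interval of length at least $3\eta\sep P_j$. For $j<n$, this interval therefore contains a gap of $P_{j+1}$. By nesting, we find $c$ with $\phi_{P_j}(c)\in J_j$ for all $j$. Then $G(a_n,c)$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{defZ}]
Let $Z$ be the definable set of all $x>0$ with the following property: for every $\eta>0$ there are $G\in\cG$ and $\lambda>0$ such that all differences of consecutive elements of $\{0\}\cup\lambda G$ are within $\eta$ of $1$, and the largest element is within $\eta$ of $x$. Every positive integer $n$ is in $Z$, by Lemma \ref{code} with short intervals around the points $j/(n+1)$, and $\lambda=n+1$. Conversely, let $x\in Z$ and $\eta<1/2$, and suppose the witnessing set has $n+1$ elements. Then $n\le2x+1$, and so $|x-n|\le(n+1)\eta\le(2x+2)\eta$. Letting $\eta\to0$, we get $x\in\Z$.
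\end{proof}

\subsection{Uniform metric bounds}

From here to the end of Section \ref{sec-nwd}, we assume that $\Z$ is not definable. For closed $Y\sub I$ and $\sigma>0$, set
$$Y[\sigma]=\{y\in Y:Y\cap[y-\sigma,y)=\es\}.$$
This is the set of left endpoints of the components of $Y+[0,\sigma]$, and its points are more than $\sigma$ apart. If $Y$ is nowhere dense, then $\bigcup_\sigma Y[\sigma]$ is dense in $Y$. By compactness, $Y[\sigma]$ then tends to $Y$ in the Hausdorff metric as $\sigma\to0$.

For a single set, the next proposition is the theorem of \cite{fhm}, from which we take the use of difference quotients.

\begin{prop}\label{cover1}
For every definable family of nowhere dense subsets of $I$ and every $\epsilon>0$, there is $C$ such that, for all $\rho\in(0,1)$, each member is covered by at most $C\rho^{-\epsilon}$ intervals of length $\rho$.
\end{prop}
\begin{proof}
Passing to the sets $cl(Y)[\sigma]$, we see that it suffices to treat families of finite sets. Call the infimum of those $\epsilon$ for which the conclusion holds the \emph{exponent} of the family. Let $\alpha\le1$ be the supremum of the exponents of all definable families of finite subsets of $I$, and suppose that $\alpha>0$.

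Take a family $\cF$ of exponent greater than $0.9\alpha$. For arbitrarily small $\rho$, some $F\in\cF$ has a subset $F'$ of at least $\rho^{-0.9\alpha}$ points with mutual distances at least $\rho$. The sets $\frac12(F+\lambda F)$, for $F\in\cF$ and $\lambda\in I$, form a definable family of exponent at most $\alpha$. So each is covered by $O(\rho^{-1.65\alpha})$ intervals of length $\rho^{3/2}$. For small $\rho$, this is fewer than $(\#F')^2$. Thus, for every $\lambda\in I$, there are distinct pairs $(a,b),(a',b')\in F'\times F'$ with
$$|a-a'+\lambda(b-b')|\le2\rho^{3/2}<\rho.$$
Necessarily $b\ne b'$, and so $\lambda$ is within $2\rho^{1/2}$ of $(a'-a)/(b-b')$. Hence $0$, $1$ and the quotients of differences of elements of $F$ that lie in $I$ form a subdivision of mesh at most $4\rho^{1/2}$. These subdivisions are uniformly definable, contradicting Theorem \ref{defZ}.
\end{proof}

\begin{prop}\label{porous}
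For every definable family of nowhere dense subsets of $\R^m$, $m\ge 1$, there is $c>0$ such that, for each member $Y$, every cube of side $\ell$ contains a cube of side $c\ell$ disjoint from $Y$.
\end{prop}
\begin{proof}
We work by induction on $m$. After enlarging the family by translations and dilations, we need only consider the cube $I^m$, and we may assume that the members are closed subsets of it. The nowhere dense sets among the fibers $Y_u$, $u\in I^{m-1}$, form a definable family. By Proposition \ref{cover1}, there is $N$ such that each of them misses one of the intervals $J_i=[(i-1)/N,i/N]$, $1\le i\le N$. This settles $m=1$.

For $m>1$, let $P_i$ be the closed set $\{u:Y_u\cap J_i\ne\es\}$. By the inductive hypothesis, there is a cube $Q\sub I^{m-1}$, with side independent of $Y$, that misses $\bigcup_i\partial P_i$. By the Baire category theorem, $Y_u$ is nowhere dense for some $u\in Q$. So $u\notin P_i$ for some $i$. As $Q$ is connected, it is disjoint from $P_i$, and $Q\times J_i$ is disjoint from $Y$.
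\end{proof}

We recover the strong Baire category theorem of \cite{fhw}.

\begin{cor}\label{sbct}
Let $\{D_\eta\}_{\eta>0}$ be a definable family of nowhere dense subsets of $\R^m$, increasing as $\eta$ decreases. Then $\bigcup_\eta D_\eta$ is nowhere dense.
\end{cor}
\begin{proof}
Suppose the union is dense in a cube, and divide that cube into $N^m$ equal cubes. Some $D_\eta$ meets all of them. For $N\ge2/c$, this contradicts Proposition \ref{porous}.
\end{proof}

\section{Nowhere dense sets}\label{sec-nwd}

The goal of this section is Theorem \ref{thin}, our substitute for parametrization. Covering a set only up to a small error is an idea that goes back to Yomdin \cite{yomdin}, and it is used for point counting in \cite{bnz}. Recall that $\Z$ is assumed not to be definable.

\subsection{Generic branches}

Let $e$ be the last standard basis vector of $\R^m$, and write $\Delta_hf(u)=f(u+he)-f(u)$. A function $f$ on an open box is \emph{$p$-convex} if $\Delta_h^pf(u)\ge0$ whenever $h>0$ and both $u$ and $u+phe$ lie in the box. It is \emph{$p$-convex near $u$} if its restriction to some open box around $u$ is $p$-convex.

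The first lemma is closely related to the generic smoothness of continuous definable functions \cite{forn,hw}. We give a direct proof.

\begin{lemma}\label{convex}
Let $f$ be a continuous definable function on an open box in $\R^m$, and $p\ge1$. Then $f$ or $-f$ is $p$-convex on some smaller open box.
\end{lemma}
\begin{proof}
Suppose not. For $h>0$, let $S_h$ be the open set on which $\Delta^p_hf$ is defined and positive. Let $c$ be given by Proposition \ref{porous} for the family $\{\partial S_h\}$. Fix a cube in the domain of $f$, and divide it into $N^m$ equal cubes, where $N\ge2/c$. Inside each of these, some $p$-th difference of $f$ is positive and some is negative. By continuity, we may take all the steps involved to be rational, and hence integer multiples of a single $h>0$.

Now $\Delta^p_{jh}f(u)$ is a linear combination, with positive coefficients, of the numbers $\Delta_h^pf(u+ihe)$ for $0\le i\le p(j-1)$. So $\Delta_h^pf$ takes both signs in each of the $N^m$ cubes. All of them therefore meet $\partial S_h$, contrary to the choice of $c$.
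\end{proof}

\begin{lemma}\label{interp}
Let $f:(y-\ell,y+\ell)\to I$ be continuous, and suppose that one of $\pm f$ is $(r+1)$-convex near every point. Let $K\sub[y-\ell/4,y+\ell/4]$ be an interval containing $y$, and let $P$ be the polynomial of degree less than $r$ that agrees with $f$ at $r$ given points of $K$. Then $|f(y)-P(y)|\le(4r|K|/\ell)^r$.
\end{lemma}
\begin{proof}
On each compact subinterval, $\Delta_h^{r+1}f$ has a fixed weak sign for all small $h$. By convolution with nonnegative smooth bump functions, $f$ is a uniform limit on $[y-3\ell/4,y+3\ell/4]$ of smooth functions $g$ with values in $I$ and with $g^{(r)}$ monotone. It suffices to prove the bound for such $g$.

Let $h=\ell/(2r)$. Each quotient $h^{-r}\Delta_h^rg(v)$ is a value of $g^{(r)}$ on $[v,v+\ell/2]$. Taking $v=y-3\ell/4$ and $v=y+\ell/4$, we find a point on each side of $K$ at which $|g^{(r)}|\le(2/h)^r$. By monotonicity, $|g^{(r)}|\le(4r/\ell)^r$ on $K$. Now apply the remainder formula for Lagrange interpolation.
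\end{proof}

The next lemma replaces a nowhere dense set, up to a small error, by finitely many well-behaved branches. We neither bound their number uniformly nor need to define them uniformly.

\begin{lemma}\label{branches}
Let $m,p\ge1$, and let $\{Y_s\}$ be a definable family of closed nowhere dense subsets of $I^{m+1}$, each containing $I^m\times\{0\}$. For $Y=Y_s$ and $\rho\in(0,1)$, put
$$E=\{(u,z):u\in I^m,\ z\in Y_u[\rho]\}.$$
There is a dense open subset $U$ of $(0,1)^m$, definable uniformly in $s$ and $\rho$, such that:
\begin{enumerate}
\item[(a)] for $u\in U$, every point of $Y_u$ is within $O(\rho^{1/2})$ of $E_u$;
\item[(b)] over every connected $\Gamma\sub U$, the set $E$ is the union of the graphs of finitely many continuous functions $f_1<\dots<f_l$;
\item[(c)] if $\Gamma=\{x\}\times J$ with $J$ an open interval, then for each $i$, one of $\pm f_i(x,\cdot)$ is $p$-convex near every point of $J$.
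\end{enumerate}
\end{lemma}
\begin{proof}
Continuity of set-valued maps refers to the Hausdorff metric. We proceed in three steps.\smallskip

\noindent\emph{Step I: continuity.} Let $D_\eta$ be the set of points of $(0,1)^m$ at which $u\mapsto Y_u$ has oscillation at least $\eta$. Cover $I$ by finitely many closed intervals $J$ of length less than $\eta$, and let $P_J=\{u:Y_u\cap J\ne\es\}$. Outside the closed nowhere dense set $\bigcup_J\partial P_J$, the collection of those $J$ that meet $Y_u$ is locally constant, and so the oscillation is less than $\eta$. Thus $D_\eta$ is nowhere dense. By Corollary \ref{sbct}, $u\mapsto Y_u$ is continuous on a dense open set.

On that set, the number of components of $Y_u+[0,\rho]$ is lower semicontinuous and at most $1+1/\rho$. So every nonempty open subset contains another on which this number is constant, namely where it is largest. There the components vary continuously, and hence so does the set $E_u$ of their left endpoints. It follows that the largest open $U_0\sub(0,1)^m$ on which both $u\mapsto Y_u$ and $u\mapsto E_u$ are continuous is dense. It is definable uniformly in $s$ and $\rho$.\smallskip

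\noindent\emph{Step II: (a) and (b) hold for $U_0$.} By the Baire category theorem, $Y_u$ is nowhere dense for a dense set of $u$. Apply Proposition \ref{cover1}, with $\epsilon=1/2$, to the family of all nowhere dense fibers of all the $Y_s$. For such $u$, the set $Y_u+[0,\rho]$ has measure $O(\rho^{1/2})$, which gives (a) at $u$. By continuity, (a) holds throughout $U_0$. Since the points of $E_u$ are more than $\rho$ apart, continuity of $u\mapsto E_u$ implies that $\#E_u$ is locally constant on $U_0$ and that its $i$-th element is continuous. This is (b).\smallskip

\noindent\emph{Step III: signs.} Let $E_0=E\cap(U_0\times I)$. For $(u,z)\in E_0$, the branch $f$ through $(u,z)$ sends each $u'$ close to $u$ to the unique element of $E_{u'}$ within $\rho/2$ of $z$. Let $E^{\pm}$ be the set of those $(u,z)\in E_0$ for which $\pm f$ is $p$-convex near $u$. These two sets are open in $E_0$ and definable uniformly in $s$ and $\rho$. Their union is dense in $E_0$, by Lemma \ref{convex}.

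Let $U$ be obtained from $U_0$ by removing the projections of the boundaries of $E^+$ and $E^-$ in $E_0$. By (b), the removed set is closed and nowhere dense in $U_0$. Every point of $E$ over $U$ lies in the closure of $E^+$ or of $E^-$, and hence in $E^+$ or $E^-$ itself. A connected subset of $E$ over $U$ meets neither boundary, so it is contained in $E^+$ or in $E^-$. This gives (c).
\end{proof}

\subsection{Semialgebraic covers}

\begin{defn}
A family of subsets of $I^n$ is \emph{thin} if for every $\epsilon>0$ there are $\kappa$ and $C$ such that, for all $\rho\in(0,1)$, each member is covered by at most $C\rho^{-\epsilon}$ subsets of $I^n$ of complexity at most $\kappa$ and volume at most $\rho$.
\end{defn}

\begin{lemma}\label{graphs}
Let $Z$ range over a thin family of subsets of $I^m\times I$, and let $\epsilon>0$. For every $\rho\in\cA\cap(0,1)$ there are $O(\rho^{-\epsilon})$ \emph{exceptional} sets $V\sub I^m$ of volume at most $\rho$, and $O(\rho^{-\epsilon})$ functions $g:I^m\to I$, all of bounded complexity, with the following property. If $(x,y)\in Z$ and $x$ lies in no exceptional set, then $|y-g(x)|\le\rho$ for one of the functions $g$.
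\end{lemma}
\begin{proof}
Cover $Z$ by $O(\rho^{-\epsilon})$ sets $W\sub I^{m+1}$ of bounded complexity and volume at most $\rho^2$. For each $W$, let $V$ be the set of $x$ such that $W_x$ contains a closed interval of length $\rho$. By Fubini's theorem, $V$ has volume at most $\rho$. If $x\notin V$, every point of $W_x$ is within $\rho$ of $\partial(W_x)$. So we may take boundary functions of the sets $W$, chosen with values in $I$.
\end{proof}

\begin{theorem}\label{thin}
Every definable family of nowhere dense subsets of $I^n$, $n\ge1$, is thin.
\end{theorem}

The idea is to interpolate each branch in one variable, at nodes that depend semialgebraically on the other variables. The values at the nodes then form nowhere dense sets in one dimension less.

\begin{proof}
We work by induction on $n$. For $n=1$, use Proposition \ref{cover1}, enlarging the intervals slightly to have rational endpoints. Let $n\ge2$, and write points as $(x,y,z)\in I^{n-2}\times I\times I$. We may assume that the members of the family are closed and contain $I^{n-1}\times\{0\}$. Fix $\epsilon>0$ and an integer $r\ge\max(2,1/\epsilon)$. Let $Y$ be a member and $\rho\in\cA\cap(0,1)$. It suffices to prove:
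\begin{equation}\tag{$*$}
\parbox{0.8\textwidth}{$Y$ is covered by $O(\rho^{-4\epsilon})$ subsets of $I^n$ of bounded complexity and volume $O(\rho^{1/2})$.}
\end{equation}
Indeed, $\epsilon$ is arbitrary, and for a given $\rho'$ we can apply $(*)$ with $\rho$ comparable to a small constant multiple of $\rho'^2$. Let $E$ and $U$ be as in Lemma \ref{branches}, with $m=n-1$ and $p=r+1$.\smallskip

\noindent\emph{Step I: the complement of $U$.} As $Y$ and $\rho$ vary, the sets $B=I^{n-1}\sm U$ belong to a definable family of nowhere dense sets, which is thin by the inductive hypothesis. Lemma \ref{graphs}, applied to $B$, gives $O(\rho^{-\epsilon})$ exceptional subsets of $I^{n-2}$ and a set $\cG$ of $O(\rho^{-\epsilon})$ functions, all of bounded complexity.\smallskip

\noindent\emph{Step II: the nodes.} Let $\theta=\rho^{1/r}/8$, and let $\mathcal K$ consist of the intervals
$$\pm[\rho(1+\theta)^j,\rho(1+\theta)^{j+1}],\qquad j\ge0,\quad\rho(1+\theta)^j\le1.$$
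There are $O(1+\theta^{-1}\log(1/\rho))=O(\rho^{-2\epsilon})$ of them. They cover $\{w:\rho\le|w|\le1\}$, and $|K|\le\theta|w|$ whenever $w\in K\in\mathcal K$. For $K\in\mathcal K$, let $w_{K,1},\dots,w_{K,r}$ be equally spaced points of $K$, including its endpoints. The corresponding Lagrange basis polynomials $L_{K,1},\dots,L_{K,r}$ have coefficients in $\cA$, and are bounded on $K$ by a constant depending only on $r$.\smallskip

\noindent\emph{Step III: the values at the nodes.} For $g\in\cG$ and $w\in\R$, put
$$Z(g,w)=\{(x,z)\in I^{n-2}\times I:(x,g(x)+w)\in U,\ (x,g(x)+w,z)\in E\}.$$
This set is nowhere dense. Indeed, $g$ is continuous on a dense open subset of $(0,1)^{n-2}$. Within that subset, the condition $(x,g(x)+w)\in U$ is open, and over a box on which it holds, $Z(g,w)$ is a finite union of graphs of continuous functions, by Lemma \ref{branches}(b).

Since the complexity of $g$ is bounded independently of $Y$ and $\rho$, all the sets $Z(g,w)$ belong to one definable family of nowhere dense subsets of $I^{n-1}$. This family is thin by the inductive hypothesis. For each $g\in\cG$, $K\in\mathcal K$ and $1\le i\le r$, apply Lemma \ref{graphs} to $Z(g,w_{K,i})$, with $\epsilon/r$ in place of $\epsilon$. We obtain $O(\rho^{-\epsilon/r})$ further exceptional sets, and a set $\cG(g,K,i)$ of $O(\rho^{-\epsilon/r})$ functions, all of bounded complexity.\smallskip

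\noindent\emph{Step IV: the cover.} For a sufficiently large integer constant $C$, we claim that $Y$ is covered by the following subsets of $I^n$:
\begin{enumerate}
\item[(i)] $V\times I^2$, for each exceptional set $V$ from Steps I and III;
\item[(ii)] $\{|y-g(x)|\le2\rho\}$, for each $g\in\cG$;
\item[(iii)] $\big\{\big|z-\sum_{i=1}^rL_{K,i}(y-g(x))\,g_i(x)\big|\le C\rho^{1/2}\big\}$, for each $g\in\cG$, $K\in\mathcal K$ and choice of $g_i\in\cG(g,K,i)$ for $1\le i\le r$.
\end{enumerate}
These have bounded complexity and volume $O(\rho^{1/2})$. Their number is
$$O\big(\rho^{-\epsilon}\rho^{-2\epsilon}(\rho^{-\epsilon/r})^r\big)=O(\rho^{-4\epsilon}).$$
So the claim implies $(*)$.

Let $(x,y,z)\in Y$ lie in none of the sets (i) and (ii). Since $0\in B_x$, the set $\cG$ is nonempty. Choose $g\in\cG$ minimizing $|y-g(x)|$, and put $w=y-g(x)$ and $\ell=|w|>2\rho$. Every point of $B_x$ is within $\rho$ of the value at $x$ of a function in $\cG$, and so has distance at least $\ell-\rho>\ell/2$ from $y$. As $0,1\in B_x$, the interval $J=(y-\ell/2,y+\ell/2)$ satisfies $\{x\}\times J\sub U$. By Lemma \ref{branches}, there is a continuous $f:J\to I$ whose graph lies in $E_x$, such that $|z-f(y)|=O(\rho^{1/2})$ and one of $\pm f$ is $(r+1)$-convex near every point.

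Take $K\in\mathcal K$ containing $w$. The interval $g(x)+K$ contains $y$ and has length at most $\theta\ell\le\ell/8$. By Lemma \ref{interp}, with $\ell/2$ in place of $\ell$,
$$\Big|f(y)-\sum_{i=1}^rL_{K,i}(w)\,f(g(x)+w_{K,i})\Big|\le(8r\theta)^r=r^r\rho.$$
For each $i$, the point $(x,f(g(x)+w_{K,i}))$ lies in $Z(g,w_{K,i})$. Since $x$ is in no exceptional set, its last coordinate is within $\rho$ of $g_i(x)$ for some $g_i\in\cG(g,K,i)$. As the $L_{K,i}(w)$ are bounded, $(x,y,z)$ lies in one of the sets (iii).
\end{proof}

\section{Point counting}\label{sec-count}

We can now prove the results stated in the introduction. The induction on the ambient dimension through semialgebraic cells follows Bhardwaj and van den Dries \cite{bd}.

\begin{proof}[Proof of Theorem \ref{main3}]
We work by induction on $n$, for all families and all $\epsilon$ at once. The case $n=0$ is trivial, so let $n\ge1$.

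It suffices to cover $I^n(k,T)$. Indeed, let $N=\lceil T^k\rceil$. The coordinates of points of $\R^n(k,T)$ lie in $[-N,N]$, so the map $x_i\mapsto(x_i+N)/(2N)$ sends this set into $I^n(k,16T^{2k+1})$. Such maps preserve bounds on complexity, and the images of the $X_s$ under all of them belong to one definable family.

Let $X=X_s$, and put
$$Y=I^n\cap\big(\partial\, cl(X)\cup\partial\, cl(\R^n\sm X)\big).$$
These sets are nowhere dense and form a definable family. A connected open subset of $I^n$ that misses $Y$ is contained in or disjoint from each of the two closures, and so is adapted to $X$.

Take $d,\lambda,c$ from Proposition \ref{hyp}, for $\epsilon/4$. Apply Theorem \ref{thin} with exponent $\epsilon/(2^{n+2}\lambda)$ and $\rho=cT^{-\lambda}$. It covers $Y$ by $O(T^{\epsilon/2^{n+2}})$ sets $W_i\sub I^n$ of bounded complexity and volume at most $cT^{-\lambda}$. By Proposition \ref{hyp}, the union of the sets $W_i(k,T)$ lies on $O(T^{\epsilon/2})$ hypersurfaces of degree at most $d$ defined over $\Q$. Each is a union of boundedly many non-open cells of bounded complexity.

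By Lemma \ref{arr}, applied to $I^n$ and the $W_i$, the set $I^n\sm\bigcup_iW_i$ is a union of $O(T^{\epsilon/4})$ cells of bounded complexity. The open ones are adapted to $X$, and we put them in our cover. All remaining points of $I^n(k,T)$ lie in $O(T^{\epsilon/2})$ non-open cells of bounded complexity. It is enough to cover $V(k,T)$, for each such cell $V$, by $O(T^{\epsilon/2})$ sets of the required kind.

Some coordinate projection $\pi$ maps $V$ homeomorphically onto an open subset of $\R^m$, with $m<n$, and it maps $V(k,T)$ into $\R^m(k,T)$. The sets $\pi(X\cap V)$ belong to finitely many definable families, independent of $s$, $T$ and $V$. By the inductive hypothesis, $\R^m(k,T)$ is covered by $O(T^{\epsilon/2})$ sets $S$ of bounded complexity that are adapted to $\pi(X\cap V)$. Each $S\cap\pi(V)$ has boundedly many connected components, of bounded complexity. They are relatively open in $S$, and so are also adapted to $\pi(X\cap V)$. Their preimages in $V$ are connected, have bounded complexity, are adapted to $X$, and cover $V(k,T)$.
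\end{proof}

As in \cite{el}, we obtain the counting statements in a refined form. A \emph{$\Q$-set} is an infinite connected semialgebraic set defined over $\Q$. The sets $X^{alg_\Q}\sub X^{alg}$ and $X^{alg_\Q}_t\sub X^{alg}_t$ are defined by allowing only $\Q$-sets in the two definitions.

\begin{cor}\label{count}
Suppose that $\Z$ is not definable. For every definable family of subsets of $\R^n$, $k\in\Z^{>0}$ and $\epsilon>0$, there is $C$ such that the following hold for every member $X$ and every $T>1$.
\begin{enumerate}
\item $N_k(X\sm X_t^{alg_\Q},T)\le CT^\epsilon$.
\item If $X$ is a boolean combination of closed sets, or if $\cR$ is noiseless, then $N_k(X\sm X^{alg_\Q},T)\le CT^\epsilon$.
\end{enumerate}
\end{cor}
\begin{proof}
Take the cover from Theorem \ref{main3}. At most $CT^\epsilon$ of its members are singletons, and the other nonempty ones are $\Q$-sets. If such a $\Q$-set $S$ meets $X$, then $X$ is dense in $S$, so $X\cap S\sub X_t^{alg_\Q}$. This proves (1).

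For (2), we show that then $S\sub X$. Otherwise, $X$ is both dense and codense in $S$. This is impossible if $X$ is a boolean combination of closed sets, because the boundary of $X\cap S$ in $S$ is then nowhere dense in $S$. Suppose that $\cR$ is noiseless. By \cite[Section 7, Main Lemma]{miller}, every definable subset of every $\R^m$ has interior or is nowhere dense. By cell decomposition, some nonempty relatively open semialgebraic $S'\sub S$ projects homeomorphically onto an open subset of some $\R^m$. The image of $X\cap S'$ is somewhere dense and has no interior, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{count}, (1) implies (2) and (3). Conversely, $\Z$ is closed, $\Z^{alg}=\Z^{alg}_t=\es$, and $N_1(\Z,T)\ge T$. So (2) and (3) both fail if $\Z$ is definable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
A noiseless structure does not define $\Q$, and hence does not define $\Z$. So Corollary \ref{count}(2) applies. Conversely, suppose that a definable $X\sub\R$ has no interior and is dense in an open interval $J$. Neither $J\cap X$ nor $J\sm X$ contains an interval, so both have empty algebraic part. Since $J$ has many algebraic points, so does one of these two sets.
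\end{proof}

\begin{remark}
Theorem \ref{main} can be read as a statement about arbitrary sets: if $X\sub\R^n$ and $X\sm X^{alg}_t$ has many algebraic points, then $\la\overline\R,X\ra$ defines $\Z$. Our constants are ineffective, since Proposition \ref{cover1} is proved by contradiction. In particular, the method says nothing about polylogarithmic bounds, such as those of \cite{bnz} for the real exponential field, in specific expansions by a dense or a discrete set.
\end{remark}

\end{document}
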